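# No Protected Dirac Cone in Twisted Bilayer Graphene with Twist-Angle Disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of twisted bilayer graphene have found that twist-angle disorder fills the moiré gaps and broadens the miniband, yet leaves the Dirac velocity essentially untouched. We prove that this protection fails in an infinite sample at asymptotically low energy. We treat the full continuum model with a smooth Gaussian random twist of any nonzero strength, at any mean angle, with or without additional sharp domains. When AA tunneling is present, the mean density of states cannot vanish as any positive power at any energy. In the chiral limit, it is not $O(|E|)$ at charge neutrality. In both cases the velocity read off from the density of states has no positive limit. For all parameters, including the particle-hole symmetric approximation, a V-shaped mean density of states could only be carried by a vanishing fraction of the sample. The proofs use no expansion in the disorder and no projection onto low-energy bands.

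## I. Introduction

Twisting two graphene sheets by about a degree produces a narrow miniband whose Dirac velocity is strongly reduced [1]. In real devices the angle varies from place to place [2]. Wilson, Fu, Das Sarma, and Pixley [3] studied this disorder numerically, on samples of a few dozen moiré cells divided into four patches. The gaps, the bandwidth, and the Van Hove peaks were all sensitive to it. Their most striking finding was that the law $\rho(E)\propto|E-E_D|/v^2$ persisted with almost unchanged slope, from which they concluded that the Dirac cone is protected.

Later work treated smooth distortions numerically [4], described diffusion in a Gaussian twist field by a sigma model [5], and represented the disorder by random terms in a Dirac theory [6,7]. For two-dimensional Dirac fermions with generic disorder, field theory predicts a nonzero density of states (DOS) at the node or an anomalous power law [8–10]. It gives $|E|^{1/7}$ in the symmetry class of the chiral model, which has also been simulated with white-noise tunneling [11]. Rigorous results for the disordered chiral model concern magic angles and localization [12]. For three-dimensional Weyl fermions in a random potential, a nonzero nodal DOS was recently obtained by an instanton calculation [13].

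Field theory therefore gives reason to doubt the protection, but it does not settle the matter. Twist disorder enters nonlinearly, has no definite sign, and is specified by a single scalar function. Near the magic angle it is not weak compared with the bandwidth. Some constrained kinds of disorder, such as a pure gauge field, leave the cone exactly intact.

Here we prove that twist disorder is not of that kind. To our knowledge this is the first proof for the full moiré Hamiltonian. We use two mechanisms. The first is spectral flow in rare regions. It is related to Wegner's lower bound on the DOS and its extensions [14], but needs no monotonicity. The second adapts the strategy of Aizenman and Wehr for random-field magnets [15] to zero-energy wave functions.

Section II defines the model, Sec. III states the results, Sec. IV discusses their scope, and Sec. V concludes. The two mechanisms are worked out in Appendices A and B. Appendix C proves a lemma needed for the second.

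## II. Model and Approach

We consider one valley and one spin, with $\hbar v_F=1$. Let $s(r)$ be the local relative displacement of the layers [1,16]. Then

$$
H=\sigma\cdot p+V(s(r)),\qquad V(t)=\begin{pmatrix}0&T(t)\\T(t)^\dagger&0\end{pmatrix},\tag{1}
$$

$$
T(t)=\sum_{j=1}^3T_j\,e^{ik_De_j\cdot t},\qquad T_j=w_0e^{i\beta\sigma_z/2}+w_1\,\sigma\cdot e_j .
$$

The $e_j$ are unit vectors at $120^\circ$, with $w_1>0$ and $w_0\ge0$. The field $s$ takes values in the torus on which $T$ is periodic.

The phase $\beta$ comes from the relative rotation of the two Dirac cones and is kept in Ref. [3]. We take it constant. Physically it is the mean twist angle $\theta_0$, up to a sign convention. Setting $\beta=0$ is the usual particle-hole symmetric approximation, and $w_0=0$ is the chiral limit [17].

As in Ref. [5], the twist fluctuation $\delta\theta$ determines a displacement $u$:

$$
s=s_0+c+u,\qquad \nabla\cdot u=0,\quad \nabla\times u=2\,\delta\theta,\quad u(0)=0.\tag{2}
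$$

The three terms are independent and satisfy the following assumptions.

- The constant $c$ is uniform on the torus.
- The field $\delta\theta$ is centered, stationary, and Gaussian. Its power spectrum $S(q)$ is bounded and rapidly decreasing, and $S(q)/|q|^4$ has a positive lower bound on every disc. An example is the covariance $W^2e^{-r^2/\xi^2}$ with any $W,\xi>0$.
- The background is $s_0=\theta_0\hat z\times r$, or more generally a random patchwork such that $s_0+c$ is stationary. Away from a closed set of domain walls of zero area, a patchwork is locally a rigid twist plus a constant.

Fix an energy $E_0$, and from now on write $H$ for $H-E_0$. Let $dN$ be its mean DOS per unit area in the infinite plane, and let $P_E$ project onto $|H|\le E$. Define

$$
\nu(E;r)=\operatorname{tr}P_E(r,r),\qquad n(E)=\mathbb E\,\nu(E;r),\qquad v(E)=\frac{E}{\sqrt{\pi n(E)}}.\tag{3}
$$

For a pair of clean cones at $E_0$, $v(E)$ tends to their velocity. Equation (3) is the integrated form of the definition in Ref. [3].

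The randomness is used mainly through a splitting property. Call $h=\hat z\times\nabla\zeta$ *admissible* if $\zeta$ is real and $\hat\zeta\in C_c^\infty$, and write $h_y=h(\cdot-y)$. There is a $\kappa>0$ such that, for every finite subset $\mathcal Y$ of a translate of $\mathbb Z^2$, we can realize $s$ as

$$
s=s^\perp+\kappa\sum_{y\in\mathcal Y}\xi_yh_y,\tag{4}
$$

with independent standard Gaussians $\xi_y$ that are independent of $s^\perp$. Indeed, Parseval's identity and the compact support of $\hat\zeta$ give

$$
\sum_y|\langle\Delta\zeta_y,f\rangle|^2\le C\int|q|^4|\hat\zeta|^2|\hat f|^2\le C'\int S|\hat f|^2 .
$$

For small $\kappa$, the covariance of the twist generated by the sum in (4) can therefore be subtracted from that of $\delta\theta$. Constants are absorbed into $c$.

We also use three standard facts about Dirac operators with bounded potentials.

1. *Elliptic regularity.* Solutions are continuous and bounded pointwise by their local $L^2$ norm. The operator $(H^2+1)^{-1}$ maps $L^2$ boundedly into continuous functions, so local traces of its square are bounded. Also $n(E)\le CE^2$ for $E\ge1$.
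2. *Resolvent decay.* For fixed $\eta>0$, $R=R_\eta=(H-i\eta)^{-1}$ decays exponentially [18].
3. *Finite propagation speed.* For $f\in C_c^\infty$, the restriction of $f(H)$ to a unit square changes in trace norm by $O(d^{-\infty})$ if the operator is modified only at distance $d$ or more.

## III. Results

Our first result concerns the mean DOS. It covers the parameters $w_0/w_1=0.75$ and $\theta_0=1.05^\circ$ of Ref. [3].

**Theorem 1.** *If $w_0\sin(\beta/2)\ne0$, then for every $E_0$,*

$$
\int_0^1\frac{n(E)}{E^2}\,dE=\infty.\tag{5}
$$

In particular, for every $\delta>0$ there are energies $E\to0$ with $n(E)\ge E/|\log E|^{1+\delta}$. The DOS cannot vanish as a positive power anywhere, whether at a shifted Dirac point or inside a former moiré gap.

The proof is in Appendix A. If the integral were finite, no local change of the twist could push a level through $E_0$. But two rigid twists can have different fillings at $E_0$, so converting a large disc from one to the other must push levels through.

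With particle-hole symmetry all twists have the same filling at neutrality, and this argument says nothing. Our second result holds in every case. It concerns the local DOS, as measured by a tunneling tip.

**Theorem 2.** *Let $w_0\ge0$, $\beta$, and $E_0$ be arbitrary. If $n(E)=O(E^2)$ as $E\to0$, then*

$$
\nu(E;r)/E^2\to0\quad\text{in probability}.\tag{6}
$$

In a Dirac semimetal, the mean and the typical value of $\nu$ are both of order $E^2$. Theorem 2 rules this out. If the mean were of that order, typical points would carry none of it asymptotically, and $\mathbb E\nu^2/(\mathbb E\nu)^2$ would diverge.

The proof is in Appendix B. A surviving cone would supply finitely many extended zero modes. A twist perturbation of amplitude $1/L$ over a region of size $L$, correlated with those modes, changes them by an amount of order one. In two dimensions such a perturbation is only as large as a typical fluctuation. This is incompatible with the modes being determined by the disorder.

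In the chiral limit an exact sum rule excludes (6).

**Theorem 3.** *If $w_0=0$ and $E_0=0$, then $\limsup_{E\to0}n(E)/E^2=\infty$.*

*Proof.* Put $z=r_1+ir_2$. In the sublattice basis,

$$
H=\begin{pmatrix}0&D^\dagger\\D&0\end{pmatrix},\qquad D=-2i\partial_{\bar z}+\mathcal A,
$$

where $\mathcal A$ is a bounded traceless matrix in layer space. We have $[D,z]=0$ and $[D^\dagger,z]=-2i$. The AB block of $[z,R]=R[H,z]R$ is therefore

$$
(z-z')R_{AB}(r,r')=2i\eta^2\big[(D^\dagger D+\eta^2)^{-1}(DD^\dagger+\eta^2)^{-1}\big](r,r').
$$

The right side is continuous. Iterating the resolvent identity around the free operator gives $R_{AB}=i/[2\pi(z-z')]$ up to a logarithm. Letting $r'\to r$,

$$
\eta^2\big[(D^\dagger D+\eta^2)^{-1}(DD^\dagger+\eta^2)^{-1}\big](r,r)=\frac{\mathbb 1}{4\pi}.\tag{7}
$$

This is a pointwise form of the identity behind the disorder-independent conductivity of Ref. [8].

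Set $K_\eta=\eta^2(H^2+\eta^2)^{-2}$. Taking the trace of (7) and applying the Cauchy–Schwarz inequality gives, in every realization,

$$
\frac1\pi\le\operatorname{tr}K_\eta(r,r)=\int_0^\infty\frac{4x^3}{(1+x^2)^3}\,\frac{\nu(x\eta;r)}{(x\eta)^2}\,dx.\tag{8}
$$

Suppose $n(E)=O(E^2)$. The part $x>x_0$ of the integral has mean $O(x_0^{-2})$, uniformly in $\eta$. The part $x<x_0$ is at most $\nu(x_0\eta;r)/\eta^2$, which tends to zero in probability by Theorem 2. This contradicts (8). ∎

For the physical value of $\beta$, Theorems 1 and 3 together give

$$
\boxed{\ \liminf_{E\to0}v(E)=0\ }\tag{9}
$$

at charge neutrality, for every ratio $w_0/w_1$ and every nonzero disorder strength.

## IV. Discussion

These results do not conflict with the data of Ref. [3]. By finite propagation speed, the DOS at a fixed energy resolution approaches its clean value as the disorder is removed. A V shape can therefore be seen over a finite window. Equation (9) shows that the limits of weak disorder and low energy do not commute, so the fitted velocity describes that window only. Weak-disorder field theory suggests a very small crossover energy away from the magic angle [10]. We have not estimated it.

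The model has several limitations. We use the continuum Hamiltonian that the lattice model of Ref. [3] approximates, with $\beta$ held fixed. As in that work, interactions and strain-induced intralayer fields are omitted. Sharp domains are allowed, but a Gaussian component must be present, however small. Bounded patch disorder alone is not covered.

The two mechanisms rely on the Gaussian law differently. Theorem 1 uses its far tails, including formally very large local twists, so the DOS it forces may be extremely small. Theorems 2 and 3 use no such rare regions.

We prove neither strict positivity of the DOS nor the predicted exponent $1/7$, and (9) is a lower limit. For $\beta=0$ and $w_0>0$, Theorem 2 excludes a Dirac semimetal but leaves open a V-shaped average carried by rare sites.

## V. Conclusion

Arbitrarily weak Gaussian twist-angle disorder destroys the Dirac semimetal of twisted bilayer graphene in the thermodynamic limit. With AA tunneling it removes every power-law zero of the mean DOS, and in the chiral limit it removes the linear law at neutrality. Rigorous values for the crossover scale and the low-energy exponents remain open.

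## Appendix A: Spectral flow and the proof of Theorem 1

Suppose (5) fails, so that $\int_{|E|\le1}dN/|E|<\infty$. Let $g>0$ be a bounded, square-integrable weight that vanishes at infinity. We have

$$
\mathbb E\operatorname{tr}[gf(H)g]=\int g^2\int f\,dN.\tag{A1}
$$

Splitting the spectrum at $|E|=1$ shows that, almost surely, $\ker H=0$ and $gR_\eta g$ converges in norm as $\eta\to0$. The limit, written $gGg$, is compact and self-adjoint, and $\mathbb E\|gGg\|<\infty$.

Let $\Lambda$ be the disc of radius $L$, and choose $g=\min(1,4L^2/|r|^2)$. For $f\in C_c^\infty$ we have $gGg\,(g^{-1}Hf)=gf$. Hence $gGg$ has dense range, and

$$
\mathsf H=(gGg)^{-1}
$$

is self-adjoint with compact resolvent. It acts as $H$ on $|r|<2L$.

If $g^{-2}U$ is bounded, let $\lambda_j(U)$, $j\in\mathbb Z$, be the ordered eigenvalues of $\mathsf H+g^{-2}U$. Label them continuously in $U$, with $\lambda_0(0)<0<\lambda_1(0)$.

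### 1. No level crosses zero

Let $h$ be admissible and $U_\tau=V(s+\tau h)-V(s)$. By (4) with one site and Fubini's theorem, almost surely

$$
\int_0^1\|gG(s+\tau h)g\|\,d\tau<\infty .
$$

By the resolvent identity, the integrand equals $\|(\mathsf H+g^{-2}U_\tau)^{-1}\|$ for almost every $\tau$. Eigenvalues are Lipschitz in $\tau$. A zero eigenvalue at $\tau_*$ would make the integrand at least $\text{const}/|\tau-\tau_*|$, which is impossible.

Apply this to countably many admissible $h$ whose stream functions $\zeta$ are dense in Schwartz space. By continuity, almost surely

$$
\lambda_0(U)\le0\le\lambda_1(U)\tag{A2}
$$

for all $U=V(s+\hat z\times\nabla\zeta)-V(s)$ with $\zeta\in C_c^\infty$.

Now let $s_\pm=\pm\theta\hat z\times(r-r_0)$. We choose $\theta$ below, and take $r_0$ independent and uniform in a period cell. Away from the walls, $s_\pm-s$ is smooth and divergence-free, so it has local stream functions. Pack $\Lambda$ with discs that avoid the walls, and cut off the stream functions near their rims. This produces perturbations obeying (A2) that converge boundedly and in measure to

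$$
U_\pm=1_\Lambda\,[V(s_\pm)-V(s)].
$$

Since $\mathsf H$ has compact resolvent, the resolvents converge in norm, uniformly along the segments joining these perturbations to zero. Thus (A2) holds for $U_\pm$.

### 2. The fillings must agree

Let $\Theta$ decrease smoothly from $1$ to $0$ across $[-\gamma,\gamma]$. Choose a smooth $f$ with $1_{[-\gamma,\gamma]}\le f\le1_{[-2\gamma,2\gamma]}$. By (A2),

$$
\Big|\sum_j\big[\Theta(\lambda_j(U_+))-\Theta(\lambda_j(U_-))\big]\Big|\le\sum_\pm\operatorname{tr}f(\mathsf H+U_\pm).\tag{A3}
$$

By the Hellmann–Feynman formula, the sum on the left equals

$$
\int_0^1\operatorname{tr}\big[(U_+-U_-)\,\Theta'(\mathsf H+\tau U_++(1-\tau)U_-)\big]\,d\tau .
$$

This trace runs only over $\Lambda$, where the potential is periodic. By facts 1 and 3 of Sec. II, it equals $|\Lambda|\Delta_\Theta+O_\gamma(L)$, where

$$
\Delta_\Theta=\int_{\rm BZ}\frac{d^2p}{(2\pi)^2}\sum_j\big[\Theta(E_j^+(p))-\Theta(E_j^-(p))\big].
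$$

Here $E_j^\pm$ are the Bloch bands for $s_\pm$, labeled continuously along the interpolation.

Let $dN_\pm$ be their densities of states. The same argument, interpolating from $0$ to $U_\pm$ and using the trace per unit area, gives

$$
\mathbb E\operatorname{tr}f(\mathsf H+U_\pm)=\mathbb E\operatorname{tr}f(\mathsf H)+|\Lambda|\int f\,(dN_\pm-dN)+O_\gamma(L).
$$

The trace $\operatorname{tr}f(\mathsf H)$ is at most the number of eigenvalues of $gGg$ of modulus at least $1/(2\gamma)$. States with $|E|>4\gamma$ contribute at most $1/(4\gamma)$ to the norm of $gGg$. Bounding the remainder by its trace norm,

$$
\mathbb E\operatorname{tr}f(\mathsf H)\le4\gamma\int g^2\int_{|E|\le4\gamma}\frac{dN}{|E|}\le C\gamma|\Lambda| .
$$

Average (A3), divide by $|\Lambda|$, and let $L\to\infty$. We obtain

$$
|\Delta_\Theta|\le C\gamma+\sum_\pm N_\pm([-2\gamma,2\gamma]).\tag{A4}
$$

### 3. The fillings differ

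Take $k=\theta k_D$ large. The potential for $s_+$ has wavevectors $\pm q_j$, with $q_j=-k\,\hat z\times e_j$.

Throughout the interpolation, bands near $E_0$ occur only at bounded $p$. They derive from the four plane waves of momentum $p$, which are separated from all other states by an energy of order $k$. Eliminating the other states gives the self-energies

$$
k^{-2}\sum_jT_j(\sigma\cdot q_j)T_j^\dagger,\qquad -k^{-2}\sum_jT_j^\dagger(\sigma\cdot q_j)T_j
$$

on the two layers, with error $O(k^{-2})$.

For $e_1=\hat x$,

$$
T_1\sigma_yT_1^\dagger=2w_0w_1\sin(\beta/2)+w_0^2e^{i\beta\sigma_z}\sigma_y-w_1^2\sigma_y .
$$

The last two terms are in-plane Pauli matrices and cancel in the sum over $j$. Exchanging $T_j$ and $T_j^\dagger$ reverses $\beta$, so the two self-energies agree. The bands near $E_0$ are therefore the free cones shifted by

$$
\mp\frac{6w_0w_1\sin(\beta/2)}{k}+O(k^{-2})\qquad\text{for }s_\pm .
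$$

Fix a large $k$. The two opposite shifts give different numbers of states below $E_0$, so $\Delta_\Theta$ has a nonzero limit as $\gamma\to0$. The measures $dN_\pm$ have no atom there, since by analyticity an atom would require a flat band. The right side of (A4) thus tends to zero, a contradiction. ∎

## Appendix B: Zero modes and the proof of Theorem 2

Assume that $n(E)\le CE^2$ and that (6) fails. Put $g=(1+|r|)^{-2}$, $g_y=g(\cdot-y)$, and $\ell=\log(1/\eta)$. The operator $gGg$ exists as in Appendix A. For small $\eta$, (A1) gives

$$
\mathbb E\|gR\|^2\le C\ell,\qquad \mathbb E\|g(R-G)g\|\le C\eta\ell,\qquad \mathbb E\operatorname{tr}gK_\eta g\le C.\tag{B1}
$$

Summing over any translate of $\mathbb Z^2$, we also have

$$
\sum_{y'}\mathbb E\|g_yRg_{y'}\|^2\le C\ell.\tag{B2}
$$

To see this, write $R=R_1+i(\eta-1)R_1R$. Use exponential decay for the first term and the Hilbert–Schmidt norm for the second.

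By the Borel–Cantelli lemma, almost surely along $\eta=2^{-j}$,

$$
\|gR\|+\|\eta gR^2\|=O(\eta^{-1/8}),\qquad\|g(R-G)g\|=O(\eta^{1/2}).\tag{B3}
$$

### 1. Construction of the zero modes

Since (6) fails and $\nu$ is monotone, $\nu(\eta;0)/\eta^2$ exceeds a positive constant with probability bounded below, along a sequence of dyadic $\eta\to0$.

The momentum is uniformly bounded on the range of $P_\eta$. Replacing $\delta_0$ by a mollifier of width $d$ therefore changes $P_\eta\delta_0$ by $O(d^2\eta^2)$ in mean square. Since $K_\eta\ge P_\eta/(4\eta^2)$, there is a spinor $t\in C_c^\infty$ for which $\langle t,K_\eta t\rangle$ also exceeds a positive constant with probability bounded below, along a subsequence.

Komlós' theorem [19] states that an $L^1$-bounded sequence has a subsequence all of whose further subsequences converge almost surely, in the Cesàro sense, to one integrable limit. Apply it diagonally to the trace and to countably many matrix elements of $gK_\eta g$. The Cesàro means then converge weakly, almost surely, to an operator $gKg\ge0$ of finite mean trace.

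The kernel $K$ is a translation-covariant function of $s$. It is nonzero with positive probability, by concavity of $\min(x,1)$. It satisfies $HK=0$, because

$$
\|gHK_\eta g\|\le\eta\|gR\|\,\|\eta gR^2\|\to0 .
$$

*The rank of $K$ is finite.* Given $s$, let the columns of $\Phi$ be $m$ independent Gaussian fields with covariance $K$. They are stationary zero modes. By the ergodic theorem, $\Phi^\dagger\Phi$ has a spatial mean $\Gamma$. By stationarity $\Phi$ vanishes on $\ker\Gamma$, so $\Gamma>0$ when $\operatorname{rank}K\ge m$.

Multiply the columns by a smooth cutoff adapted to a square of side $L$. For large $L$ they span an $m$-dimensional space on which $\|H\psi\|\le(C_0/L)\|\psi\|$, with $C_0$ independent of $m$. Each unit vector in this space has weight at least $3/4$ in the range of $P_{2C_0/L}$. Hence

$$
\tfrac34\,m\,\mathbb P(\operatorname{rank}K\ge m)\le\limsup_{L\to\infty}L^2n(2C_0/L)\le C .
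$$

Fix $m\ge1$ such that the rank equals $m$ with positive probability. On that event write

$$
K(r,r')=\Psi(r)\Psi(r')^\dagger,
$$

where $\Psi$ is a $4\times m$ matrix of linearly independent zero modes. Choose its $U(m)$ freedom uniformly at random. Off that event set $\Psi=0$. The pair $(s,\Psi)$ is stationary, and $\mathbb E|\Psi(0)|^2<\infty$.

Let $J_1,J_2$ be the spatial means of $\Psi^\dagger\sigma_x\Psi$ and $\Psi^\dagger\sigma_y\Psi$, and put $J_0=1$. The kernels $\Psi J_\mu\Psi^\dagger$ do not depend on the $U(m)$ choice. **They are functions of $s$ alone.**

### 2. Local changes of the disorder

Fix an admissible $h$, scaled so that $\kappa=1$. Resample the $\xi_y$ in (4) independently to obtain $\tilde s$, with modes $\tilde\Psi$. Put $U=V(s)-V(\tilde s)$. The resolvent identity gives

$$
R^2=(1-RU)\tilde R^2(1-UR).
$$

By (B3), $\eta gR^2=g(1-GU)\,\eta\tilde R^2+O(\eta^{3/8})$. Multiplying by the adjoint and taking Cesàro limits yields

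$$
K=(1-GU)\tilde K(1-UG).
$$

By the symmetry between $s$ and $\tilde s$, the ranks agree. We may therefore realize the modes of $s$ as $\Psi=(1-GU)\tilde\Psi$.

On a disc of radius $d$, the squared norm of $GU\tilde\Psi$ is $O(\log d)$ in probability, by (B1) with $\eta=d^{-3}$. This does not affect spatial means, so $J_\mu=\tilde J_\mu$.

The regularized modes $\Psi^\eta=(1-RU)\tilde\Psi$ are smooth in $\xi$. With $\partial_y=\partial/\partial\xi_y$ at fixed $(s^\perp,\tilde s,\tilde\Psi)$,

$$
\partial_y\Psi^\eta=-RW_y\Psi^\eta,\qquad W_y=h_y\cdot\nabla V(s),\qquad\partial_yJ_\mu=0.\tag{B4}
$$

Suppose $\mathcal Y$ lies within distance $O(L)$ of the origin. Then $\|g^{-2}U\|=O(L^6)$ in probability, and so

$$
\max_{y\in\mathcal Y\cup\{0\}}\|g_y(\Psi^\eta-\Psi)\|=O(L^8\eta\ell)\tag{B5}
$$

in probability.

### 3. An upper bound on the response

Let $b_0\in C_c^\infty(\mathbb R^2)$ be real and odd. For a large integer $M$, set

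$$
b(y)=\frac1M\sum_{j=M+1}^{2M}2^{-j}b_0(2^{-j}y),\qquad L=4^M,\qquad\eta=L^{-10}.
$$

Let $\mathcal Y$ be the points of a translate of $\mathbb Z^2$ in the support of $b$. Since $|b(y)|\le C/[M(2^M+|y|)]$,

$$
\ell\sum_yb(y)^2\le C.\tag{B6}
$$

This is where two dimensions are essential.

Let $\psi$ be the first column of $\Psi$, and let $\chi\ge0$ be smooth with compact support. Define the bounded variables

$$
v_y=\chi(\|g_y\Psi\|^2)\,\langle\psi,W_y\psi\rangle .
$$

By an *observable* we mean a smooth real function $f$, bounded with bounded derivatives, of the $J_\mu$, finitely many values of $s$, and finitely many overlaps of $\Psi$ with $C_c^\infty$ spinors. Write $f'[X]$ for its derivative under $\Psi\to\Psi+\epsilon X$ at fixed $s$ and $J_\mu$.

First evaluate $f$ and $Z_y=b(y)v_y$ on $\Psi^\eta$. Gaussian integration by parts gives the Skorokhod identities [20]

$$
\mathbb E\sum_yZ_y\partial_yf=\mathbb E[f\delta],\qquad\delta=\sum_y(\xi_yZ_y-\partial_yZ_y),
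$$

$$
\mathbb E\delta^2=\sum_y\mathbb EZ_y^2+\sum_{y,y'}\mathbb E[\partial_{y'}Z_y\,\partial_yZ_{y'}].
$$

A term of the double sum vanishes unless both $\|g_y\Psi^\eta\|^2$ and $\|g_{y'}\Psi^\eta\|^2$ lie in the support of $\chi$. In that case, (B4) and $|W_y|\le Cg_y^2$ give

$$
|\partial_{y'}v_y|\le C\|g_yRg_{y'}\|+C(1+|y-y'|)^{-2}.
$$

Equations (B2) and (B6) then imply $\mathbb E\delta^2\le C$, uniformly in $M$.

The explicit dependence of $f$ on $s$ contributes $O(\sup|b|)\to0$ to $\sum_yZ_y\partial_yf$. In the remaining terms we may replace $\Psi^\eta$ by $\Psi$. Indeed, $g_y^{-1}v_yW_y\Psi$ is a bounded Lipschitz function of $g_y\Psi$, so by (B5) the error is at most

$$
\Big(\sum_yb(y)^2\Big)^{1/2}\Big(\sum_y\mathbb E\|gRg_y\|^2\Big)^{1/2}o(1)=o(1).
$$

All bounds are uniform in the lattice translate. Averaging over it gives

$$
\limsup_{M\to\infty}\Big|\mathbb E\,f'\Big[R\int d^2y\,b(y)\,v_yW_y\Psi\Big]\Big|\le C\,(\mathbb Ef^2)^{1/2},\tag{B7}
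$$

with $C$ independent of $f$.

### 4. Evaluation of the response

We use the Hilbert space of stationary fields familiar from homogenization [21]. A similar small-momentum limit of the resolvent appears in Ref. [22].

Consider stationary spinor fields $\varphi(r)$ that are functions of $(s,\Psi)$, with squared norm $\mathbb E|\varphi(0)|^2$. On $e^{iq\cdot r}\varphi(r)$, the Hamiltonian acts as $\mathbf H+\sigma\cdot q$, with $\mathbf H$ self-adjoint. Let $\Pi$ project onto $\ker\mathbf H$, and let $\mathbf J=\Pi\sigma\Pi$, regarded as an operator on that kernel.

For bounded $\varphi$ and $F\ge0$,

$$
\int\frac{d^2q}{(2\pi)^2}\langle\varphi,F(\mathbf H+\sigma\cdot q)\varphi\rangle\le\|\varphi\|_\infty^2\int F\,dN.\tag{B8}
$$

To prove this, take a scalar mollifier $t\ge0$ of unit integral and insert $|\hat t(q)|^2$ on the left. By Fourier transformation the result is

$$
\mathbb E\langle t\varphi,F(H)t\varphi\rangle\le\|\varphi\|_\infty^2\,\mathbb E\operatorname{tr}\big[t^{1/2}F(H)t^{1/2}\big].
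$$

Now use (A1), let $t\to\delta_0$, and apply Fatou's lemma.

Put $\mathbf H_\varepsilon=\mathbf H/\varepsilon+\sigma\cdot q$. For continuous $F$ vanishing at infinity,

$$
F(\mathbf H_\varepsilon)\to F(\mathbf J\cdot q)\,\Pi\quad\text{weakly as }\varepsilon\to0.\tag{B9}
$$

It suffices to check resolvents. For nonreal $z$, the vectors $x_\varepsilon=(\mathbf H_\varepsilon-z)^{-1}\varphi$ are bounded, and $\mathbf Hx_\varepsilon\to0$. Any weak limit $x$ therefore lies in $\ker\mathbf H$. Projecting the equation gives $(\mathbf J\cdot q-z)x=\Pi\varphi$, which determines $x$.

Rescale $q$ and $E$ by $\varepsilon$ in (B8), and use $n(E)\le CE^2$ and (B9). Fatou's lemma gives

$$
\frac12\int d\hat q\,\|(\mathbf J\cdot\hat q)^{-1}\Pi\varphi\|^2=\int d^2q\,\langle\Pi\varphi,1_{|\mathbf J\cdot q|\le1}\Pi\varphi\rangle\le C\|\varphi\|_\infty^2.\tag{B10}
$$

The first integral is over directions, and the equality is a radial integration.

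Now let $\varphi$ and $A$ be bounded stationary fields, and let $b_\varepsilon(r)=\varepsilon b_0(\varepsilon(r+d))$ for a fixed vector $d$. Then

$$
\mathbb E\big[\varphi(0)^\dagger(Rb_\varepsilon A)(0)\big]=\int\frac{d^2q}{(2\pi)^2}\,\hat b_0(q)e^{i\varepsilon q\cdot d}\,\langle\varphi,(\mathbf H_\varepsilon-i\eta/\varepsilon)^{-1}A\rangle .
$$

Split the spectrum of $\mathbf H_\varepsilon$ smoothly at modulus $\lambda$. By (B8) and the Cauchy–Schwarz inequality, the low part contributes at most $C\lambda\|\varphi\|_\infty\|A\|_\infty$. The high part converges by (B9). Letting $\varepsilon$ and $\eta/\varepsilon$ tend to zero, and then $\lambda\to0$ using (B10), gives the limit $\langle\varphi,X\rangle$, where

$$
X=i\int d\hat q\,\gamma(\hat q)Y(\hat q),\qquad Y(\hat q)=(\mathbf J\cdot\hat q)^{-1}\Pi A,\qquad i\gamma(\hat q)=\int_0^\infty\frac{\hat b_0(x\hat q)}{(2\pi)^2}\,dx.\tag{B11}
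$$

Taking $\lambda=1$ also gives the bound $C\|\varphi\|_\infty\|A\|_\infty$, uniformly in $d$.

The source in (B7) is $\int d^2d\;b(r+d)A_d(r)$, where $A_d(r)=v_{r+d}W_{r+d}(r)\Psi(r)$. These fields are stationary. By the cutoff $\chi$ and elliptic regularity, $\|A_d\|_\infty$ decreases rapidly in $d$. By stationarity, $f'$ is likewise an integrable superposition of bounded test fields $\varphi$.

Dominated convergence now turns (B7) into

$$
|\mathbb Ef'[X]|\le C\,(\mathbb Ef^2)^{1/2}.\tag{B12}
$$

Here $X$ is given by (B11), column by column, with $A=\int d^2y\,v_yW_y\Psi$.

### 5. The contradiction

Let $Q$ be the real or imaginary part of a matrix element of $\Psi J_\mu\Psi^\dagger$ between test spinors. It is a measurable function of $s$. There are therefore observables $Q_n$, depending only on $s$, that converge to $Q$ in probability.

Apply (B12) to $f=f_0\arctan(Q-Q_n)$, where $f_0$ is an observable with compact support in the variables entering $Q$. The right side tends to zero, and the left side tends to $|\mathbb E\,f_0Q'[X]|$. Since $f_0$ is arbitrary, $Q'[X]=0$ almost surely. Thus

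$$
XJ_\mu\Psi^\dagger+\Psi J_\mu X^\dagger=0,\qquad\mu=0,1,2 .
$$

As $b_0$ varies, $\gamma$ ranges over a dense set of odd real functions, and $Y$ is odd in $\hat q$. Hence $YJ_\mu\Psi^\dagger=\Psi J_\mu Y^\dagger$ for almost every $\hat q$. The columns of $\Psi$ are linearly independent, so

$$
Y(\hat q)=\Psi B(\hat q),\qquad B=B^\dagger,\qquad[B,J_1]=[B,J_2]=0,
$$

with $B$ independent of position. By (B10), $B$ is almost surely square-integrable in $\hat q$.

Test the equation $\Pi(\sigma\cdot\hat q\,Y-A)=0$ against $\Psi$ times bounded translation-invariant random matrices. This gives

$$
(J\cdot\hat q)\,B(\hat q)=a,\qquad a=\mathbb E\big[v_0\langle\Psi,W_0\Psi\rangle\,\big|\,\mathcal I\big],\tag{B13}
$$

where $\mathcal I$ is the $\sigma$-algebra of translation-invariant events.

Using two directions in (B13) shows that the Hermitian matrix $a$ commutes with $J_1$ and $J_2$. Commuting (B13) with $J_\mu$ gives $[J_1,J_2]B=0$, and therefore $[J_1,J_2]a=0$.

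If $a\ne0$, the matrices $a,J_1,J_2$ have a common unit eigenvector, with eigenvalues $a_*\ne0$, $j_1$, $j_2$. The expectation of $B$ in this vector would have to be $a_*/(j\cdot\hat q)$. This is impossible if $j=0$, and it is not square-integrable in $\hat q$ otherwise. Hence $a=0$.

The $(1,1)$ entry of $a$ now gives $\mathbb E\big[\chi(\|g\Psi\|^2)\langle\psi,W_0\psi\rangle^2\big]=0$. This holds for every $\chi$ and every admissible $h$. Since admissible stream functions are dense in Schwartz space, almost surely

$$
\nabla_r\times\big[\psi^\dagger(\nabla V)(s)\,\psi\big]=0.\tag{B14}
$$

By Appendix C, a nonzero $\psi$ can satisfy (B14) only if $w_0=E_0=0$ and $\psi$ lives on one sublattice. Since $\psi$ has a uniformly random direction in the range of $K$, that whole range would then lie on one sublattice.

But for $w_0=E_0=0$, the antiunitary map $(\psi_A,\psi_B)\mapsto(i\tau_y\bar\psi_B,\,i\tau_y\bar\psi_A)$ anticommutes with $H$, because $\mathcal A$ is traceless. Here $\tau_y$ acts on the layers. This map commutes with $K$ and exchanges the sublattices. So $\Psi=0$ almost surely, a contradiction. ∎

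## Appendix C: Twist fluctuations couple to the zero modes

**Lemma.** *Almost surely, every nonzero solution of $H\psi=0$ on the plane that satisfies (B14) has $w_0=E_0=0$ and lives on one sublattice.*

*Proof.* Condition on $s_0$ and work away from the walls, where $s$ and $\psi$ are smooth. Let

$$
\mathcal V(r,t)=\psi(r)^\dagger V(t)\psi(r).
$$

This is a trigonometric polynomial in $t$ with no constant term.

**Case 1: $\mathcal V\not\equiv0$.** Let $k\ge2$ be the smallest order for which some $t$-derivative of $\mathcal V$, evaluated at $t=s(r)$, is not identically zero. That derivative is nonzero at some rational point $r_0$. Write $u=\hat z\times\nabla\zeta$.

If $k=2$, use (B14). If $k>2$, choose a derivative $\mathcal V_\alpha$ of order $k-1$ with $\nabla_t\mathcal V_\alpha\ne0$ at $r_0$, and differentiate the identity $\mathcal V_\alpha(r,s(r))=0$ with respect to $r_1$. Either way we obtain an equation

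$$
\mathcal L\zeta=F(\psi,\nabla\psi,s).\tag{C1}
$$

Here $F$ is smooth, and $\mathcal L$ is a homogeneous second-order operator whose coefficients are smooth functions of $(\psi,s)$. With $q^\perp=\hat z\times q$, its symbol is, up to sign, $q^\perp\cdot(\nabla_t^2\mathcal V)q^\perp$ in the first case and $q_1\,q^\perp\cdot\nabla_t\mathcal V_\alpha$ in the second. It is nonzero at $r_0$.

Let $\zeta_j$ be the homogeneous Taylor polynomial of $\zeta$ of degree $j$ at $r_0$. Given $s(r_0)$, the vector $(\zeta_2,\dots,\zeta_{n+2})$ is a nondegenerate Gaussian, because $S>0$ almost everywhere. Its dimension is $(n+1)(n+6)/2$.

The Dirac equation eliminates $r_1$-derivatives of $\psi$. For $j\le n$, all derivatives of $\psi$ at $r_0$ of order at most $j+1$ are thus smooth functions of $\zeta_2,\dots,\zeta_{j+1}$ and of the $8(n+2)$ real parameters in $\partial_2^i\psi(r_0)$, $0\le i\le n+1$.

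The degree-$j$ part of (C1) prescribes $\mathcal L|_{r_0}\zeta_{j+2}$ in terms of these data. A nonzero constant-coefficient operator of order two maps homogeneous polynomials of degree $j+2$ onto those of degree $j$, with a two-dimensional kernel.

The allowed vectors $(\zeta_2,\dots,\zeta_{n+2})$ therefore lie in a smooth image of a manifold of dimension $8(n+2)+2(n+1)$. For $n=20$ this is $218$, whereas the ambient dimension is $273$. The event has probability zero. There are only countably many choices of $r_0$ and $\alpha$, so Case 1 almost surely does not occur.

**Case 2: $\mathcal V\equiv0$.** Writing $\psi_1,\psi_2$ for the two layers, we have $\psi_1^\dagger T_j\psi_2=0$ for all $j$. Hence

$$
\bar\psi_{1A}\psi_{2B}=\bar\psi_{1B}\psi_{2A}=0,\qquad w_0\,\psi_1^\dagger e^{i\beta\sigma_z/2}\psi_2=0 .
$$

On some disc where $\psi\ne0$, either a whole layer or a whole sublattice vanishes. If $w_0>0$, the last equation reduces the second alternative to the first on a smaller disc.

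If a layer vanishes, the Dirac equation forces $\det T(s(r))=0$ on the disc. But $\det T$ is a nonzero trigonometric polynomial: the coefficient of $e^{ik_D(e_1+e_2)\cdot t}$ is $2w_0^2+w_1^2$. Since $s$ is uniformly distributed at each rational point, this has probability zero.

There remains the case in which $w_0=0$ and, say, $\psi_B=0$ on a disc. There $E_0\psi_A=D^\dagger\psi_B=0$, so $E_0=0$. Then $D^\dagger\psi_B=0$ on the whole plane. Solutions of this equation are locally an invertible continuous matrix times an antiholomorphic vector, so $\psi_B$ vanishes everywhere. ∎
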